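\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Large Difference Sets with Small Polynomial Images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nathanson asked for which polynomials $F$ and $G$ there is a finite ring $W$ with a subset $A$ such that $F(A)=W$ while $G(A)$ is a small proportion of $W$. Haight's theorem is the case of $A-A$ and $kA$, and Mili\'cevi\'c treated $A-A$ and $lA^2+kA$ for $l\le 3$. We give a necessary and sufficient condition for arbitrary $F$ and $G$, in terms of a game with boundedly many rounds. For products of finite fields the condition can be decided by an algorithm. As a consequence, for every polynomial $G$ with positive integer coefficients and every large prime $p$, there are $c>0$ and, for all large $n$, sets $A\subset\F_p^n$ with $A-A=\F_p^n$ and $|G(A)|\le p^{(1-c)n}$. For $lA^2+kA$ with $k,l\ge1$ and $p$ odd, such sets exist exactly when $k,l<p$. The main ingredient is a hat-guessing theorem for any number of players.
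\end{abstract}

\section{Introduction}

Many questions in additive combinatorics ask how far one expression in a set $A$ controls another. For instance, one might expect that if the differences of $A$ cover a finite abelian group, then the $k$-fold sumset $kA$ occupies a fixed proportion of it once $k$ is large. This is false.

\begin{theorem}[Haight \cite{Haight}, Ruzsa \cite{Ruzsa}]
For all $k\in\mathbb N$ and $\epsilon>0$, some $\Z_q$ has a subset $A$ with $A-A=\Z_q$ and $|kA|\le\epsilon q$.
\end{theorem}

Nathanson \cite{Nat1,Nat2} extended this to modules and to other linear forms. Kravitz \cite{Kravitz} recently determined the pairs of integer linear forms for which the first image can be larger than the second. Much less is known once multiplication is allowed. For a function $F$ of $r$ variables, write $F(A)=\{F(a_1,\dots,a_r)\colon a_1,\dots,a_r\in A\}$.

\begin{question}[Nathanson {\cite[Section 7, Problem 4]{Nat1}}]\label{qn}
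Let $F$ and $G$ be polynomials over a commutative ring $R$, and let $\epsilon>0$. Are there arbitrarily large finite $R$-algebras $W$ with subsets $A$ such that $F(A)=W$ and $|G(A)|<\epsilon|W|$?
\end{question}

The closest earlier result concerns the set $lA^2+kA$ of sums of $l$ products of two elements of $A$ and $k$ further elements of $A$.

\begin{theorem}[Mili\'cevi\'c \cite{Mil}]
For all $l\le 3$, $k\ge0$ and $\epsilon>0$, some $\Z_q$ has a subset $A$ with $A-A=\Z_q$ and $|lA^2+kA|<\epsilon q$.
\end{theorem}

The sum-product phenomenon suggests that this cannot continue for long. Glibichuk and Rudnev \cite{GR} proved that $10A^2=\F_p$ whenever $A\subset\F_p$ and $|A|>\sqrt p$. This led Mili\'cevi\'c to conjecture that for some absolute constant $l$, the condition $A-A=\Z_q$ implies $lA^2+lA=\Z_q$.

Our first result shows that the rings $\F_p^n$, with coordinatewise operations, behave quite differently. In these rings the only obstruction is the characteristic.

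\begin{theorem}\label{sharp}
Let $p$ be an odd prime and let $k,l\ge1$. If $k,l<p$, then there is $c>0$ such that for all large $n$ there is a set $A\subset\F_p^n$ with
\[A-A=\F_p^n\quad\text{and}\quad|lA^2+kA|\le p^{(1-c)n}.\]
If $k\ge p$ or $l\ge p$, then for every $n$ the condition $A-A=\F_p^n$ implies $lA^2+kA=\F_p^n$.
\end{theorem}

There is no need to stop at degree two. Let $S$ be a finite set with $|S|\ge2$, and let $F\colon S^r\to S$ and $G\colon S^s\to S$ act coordinatewise on the powers of $S$. We call $(F,G)$ a \emph{Haight pair over $S$} if there is $c>0$ such that for all large $n$ some $A\subset S^n$ satisfies
\[F(A)=S^n\quad\text{and}\quad|G(A)|\le|S|^{(1-c)n}.\]

\begin{theorem}\label{positive}
Let $G$ be a non-zero integer polynomial and let $p>\deg G$ be a prime. Suppose that no non-empty set of terms of $G$ of equal degree has coefficients whose sum is divisible by $p$. Then $(t_1-t_2,G)$ is a Haight pair over $\F_p$. In particular, this holds for every $G$ with positive coefficients and every large $p$.
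\end{theorem}

Both theorems follow from a characterization of all Haight pairs. A \emph{pattern} is a sequence $\pi=((i_1,h_1),\dots,(i_s,h_s))$ of elements of $[s]\times[r]$. For tuples $a^1,\dots,a^s\in S^r$, put
\[G_\pi(a^1,\dots,a^s)=G\big(a^{i_1}_{h_1},\dots,a^{i_s}_{h_s}\big).\]
When $F$ is surjective, each pattern defines a game between two players, Builder and Challenger. Builder first names $y\in S$. Then, for $i=1,\dots,s$ in turn, Challenger names $x_i\in S$ and Builder answers with some $a^i\in S^r$ such that $F(a^i)=x_i$. Challenger wins if $G_\pi(a^1,\dots,a^s)=y$, and Builder wins otherwise. We say that $\pi$ is \emph{forcing in $S$} if Challenger has a winning strategy. Our main result is the following.

\begin{theorem}\label{main}
Let $S$ be a finite set with $|S|\ge2$, let $F\colon S^r\to S$ be surjective, and let $G\colon S^s\to S$ be arbitrary.
\begin{enumerate}
\item[(i)] If some pattern is forcing in $S$, then for all $n$ and all $A\subset S^n$, the condition $F(A)=S^n$ implies $G(A)=S^n$.
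\item[(ii)] If no pattern is forcing in $S$, then $(F,G)$ is a Haight pair over $S$.
\end{enumerate}
\end{theorem}

Thus a question about all subsets of all powers of $S$ is settled by a finite computation in $S$. For rings, this gives the following answer to Question~\ref{qn}. We take algebras to be commutative and unital.

\begin{corollary}\label{nathanson}
For polynomials $F,G$ over a commutative ring $R$ and any $0<\epsilon\le1$, the following are equivalent.
\begin{enumerate}
\item[(a)] The answer to Question~\ref{qn} is positive.
\item[(b)] $(F,G)$ is a Haight pair over some non-zero finite $R$-algebra.
\item[(c)] For each pattern $\pi$, there is a finite local $R$-algebra on which $F$ is surjective and in which $\pi$ is not forcing.
\end{enumerate}
The equivalence also holds if the algebras in (a) and (b) are required to be products of fields and those in (c) to be fields. For $R=\Z$, there is an algorithm that decides this version of the question, given $F$ and $G$.
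\end{corollary}

The condition can be verified for a wide class of polynomials. By the \emph{leading form} of $F$ we mean its homogeneous part of highest degree.

\begin{theorem}\label{generic}
Let $F$ be a non-constant integer polynomial in $r$ variables whose leading form has a zero $\theta\in\overline{\mathbb Q}^{\,r}$ with non-zero gradient. Let $G$ be a non-zero integer polynomial in $s$ variables. Suppose that no non-empty sum of terms of $G$ of equal degree vanishes at a point of $\{\theta_1,\dots,\theta_r\}^s$. Then $(F,G)$ is a Haight pair over $\F_p$ for infinitely many primes $p$.
\end{theorem}

If the leading form of $F$ has a non-repeated irreducible factor that is not a multiple of a variable, then we may choose $\theta$ with no zero coordinate. The hypothesis then excludes only finitely many hyperplanes from the space of polynomials $G$ with a given set of monomials. In this sense, Nathanson's question has a positive answer for almost all pairs.

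All our rings contain many copies of the same factor, and the construction depends on this. We make no claim about the cyclic rings $\Z_q$ themselves.

\section{Overview of the Construction}

To ensure that $F(A)=S^n$, we choose for every $x\in S^n$ a tuple $a(x)$ with $F(a(x))=x$, and let $A$ consist of all the entries of these tuples. An element of $G(A)$ then involves at most $s$ points $x$. It suffices to make $G(A)$ miss a single element, since taking Cartesian powers then gives a power saving. So, for any $s$ points, we need one coordinate at which the value of $G$ differs from a prescribed value.

A winning strategy for Builder does almost this. The difficulty is that Builder sees the earlier moves, whereas $a(x)$ may depend on $x$ alone. For linear forms this is harmless, because the contribution of each point can be cancelled separately. For polynomials with mixed terms it is the whole problem. We overcome it by letting each point \emph{guess} the earlier moves. We shall arrange that, for any $s$ points, there is a coordinate at which the points fall into some order and all their guesses are correct.

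In Section 3 we state this guessing theorem and deduce Theorem~\ref{main} from it. The deduction uses Ruzsa's method for treating different points as if they had different functions attached to them, which is called \emph{separation of functions} in \cite{Mil}.

The guessing theorem is proved in Section 4. For two players it amounts to the theorem of Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL} that complete bipartite graphs have unbounded hat guessing number; see also \cite{ABST}. We use their idea that if many guesses all fail, then the player being guessed at obtains a short list of candidates for the guesser's data. With more players, he obtains such a list for only one of the others, and he cannot choose which. Our new step is to repeat this at many scales until two players have short lists for \emph{each other}. These two can then act as a single player, which allows an induction.

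Section 5 gives Builder's strategy for $A-A$. Section 6 treats general $F$ and includes an application to non-abelian groups. We close with some questions.

\section{Ruzsa's Argument and Initial Steps}

\noindent\textbf{Notation.} We write $[m]=\{1,\dots,m\}$. Elements of $X^J$ are functions $J\to X$, and $x|_I$ is the restriction of $x$ to $I\subset J$. The set of finite words over an alphabet $X$, including the empty word, is $X^*$. Concatenation is written as juxtaposition. All alphabets are finite and non-empty.

\medskip
Suppose that $m$ players hold inputs $x_1,\dots,x_m\in X^J$, and that each player announces a word over $X$ at every coordinate $j\in J$. We say that they \emph{succeed at $j$} if they can be listed as $i_1,\dots,i_m$ so that, for every $h\in[m]$, the word announced at $j$ by player $i_h$ is
\[x_{i_1}(j)\,x_{i_2}(j)\cdots x_{i_{h-1}}(j).\]
In particular, player $i_1$ announces the empty word. A \emph{scheme} for $m$ players over $X$ is a finite set $J$ together with maps $\psi_1,\dots,\psi_m\colon X^J\to(X^*)^J$ such that, for all inputs, the announcements $\psi_1(x_1),\dots,\psi_m(x_m)$ succeed at some coordinate. Thus each player sees only his own input.

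\begin{theorem}[Guessing theorem]\label{guess}
For every $m\ge1$ and every alphabet $X$, there is a scheme for $m$ players over $X$.
\end{theorem}

We assume this for the rest of the section. In a scheme each player has his own map, whereas we need a single map. The inductive argument of Ruzsa \cite{Ruzsa} supplies one.

\begin{proposition}[Separation of functions]\label{sep}
For every $m\ge1$ and every alphabet $X$, there are a finite set $J$ and a map $w\colon X^J\to(X^*)^J$ with the following properties.
\begin{enumerate}
\item[(1)] For all $x$ and $j$, the word $w(x)(j)$ ends with the letter $x(j)$.
\item[(2)] For every $D\subset X^J$ with $|D|\le m$, there is $j\in J$ such that the words $w(x)(j)$, for $x\in D$, are all prefixes of one word of length $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m=1$, let $J$ be a single point and put $w(x)=x$. Now let $m\ge2$, and suppose that $J'$ and $w'$ work for $m-1$. Let $(J_0,\psi_1,\dots,\psi_m)$ be a scheme for $m$ players over $X$. Let $\mathcal C$ be the set of all maps $X^{J'}\to[m]$, and put $J=J'\sqcup(\mathcal C\times J_0)$.

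On $J'$, let $w(x)$ agree with $w'(x|_{J'})$. For $\kappa\in\mathcal C$ and $j\in J_0$, put
\[w(x)(\kappa,j)=\psi_i\big(x(\kappa,\cdot)\big)(j)\;x(\kappa,j),\qquad\text{where } i=\kappa(x|_{J'}).\]
Property (1) is clear. If the elements of $D$ have at most $m-1$ distinct restrictions to $J'$, then (2) holds at a coordinate of $J'$ by induction. Otherwise $D=\{x_1,\dots,x_m\}$ with the restrictions all distinct, so some $\kappa$ satisfies $\kappa(x_i|_{J'})=i$ for every $i$. On the inputs $x_i(\kappa,\cdot)$ the scheme succeeds at some $j$, in some order $i_1,\dots,i_m$. The words $w(x_i)(\kappa,j)$ are then the non-empty prefixes of $x_{i_1}(\kappa,j)\cdots x_{i_m}(\kappa,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{(i)} Let $\pi$ be forcing, let $F(A)=S^n$, and let $y\in S^n$. We play $n$ copies of the game at once, with Builder naming $y(j)$ in copy $j$ and Challenger following a winning strategy in each copy. In round $i$, Challenger's moves form a point $x_i\in S^n$. Let Builder answer with the coordinates of a tuple $a^i$ of elements of $A$ such that $F(a^i)=x_i$. Challenger wins every copy, so $y=G_\pi(a^1,\dots,a^s)\in G(A)$.

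\medskip
\textbf{(ii)} Let $\Pi$ be the set of patterns. The games are finite, so for each $\pi\in\Pi$ Builder has a winning strategy. Fix one, and let $y_\pi$ be its opening move. Put $X=S^\Pi$ and $y=(y_\pi)_{\pi\in\Pi}\in X$.

For a word $v=v_1\cdots v_i$ over $X$ with $1\le i\le s$, define $\tau(v)\in X^r$ as follows. Its $\pi$-component is the answer in round $i$ of the strategy for $\pi$, when Challenger's moves have been the $\pi$-components of $v_1,\dots,v_i$. Then
\begin{equation}\label{last}
F(\tau(v))=\text{the last letter of }v.
\end{equation}
For longer words, choose $\tau(v)$ arbitrarily subject to \eqref{last}.

For a word $v$ of length $s$, let $B_v\subset X$ be the set of entries of the tuples $\tau(v_1\cdots v_i)$ with $i\in[s]$. Every element of $G(B_v)$ equals $G_\pi(\tau(v_1),\tau(v_1v_2),\dots,\tau(v))$ for some pattern $\pi$. Its $\pi$-component therefore differs from $y_\pi$, and so
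\begin{equation}\label{miss}
y\notin G(B_v).
\end{equation}

Apply Proposition~\ref{sep} with $m=s$ to obtain $J$ and $w$. For $x\in X^J$ and $h\in[r]$, define $a_h(x)\in X^J$ by
\[a_h(x)(j)=\tau\big(w(x)(j)\big)_h,\]
and let $A_0=\{a_h(x)\colon x\in X^J,\ h\in[r]\}$. By \eqref{last} and property (1), we have $F(a_1(x),\dots,a_r(x))=x$. Hence $F(A_0)=X^J$.

Any $s$ elements of $A_0$ arise from a set $D$ of at most $s$ points $x$. By property (2), there are a coordinate $j$ and a word $v$ of length $s$ such that all $s$ elements take values in $B_v$ at $j$. By \eqref{miss}, the constant function with value $y$ is not in $G(A_0)$.

Finally, identify $X^J$ with $S^{n_0}$, where $n_0=|\Pi||J|$. Given $n=dn_0+e$ with $0\le e<n_0$, let $A\subset S^n$ be the Cartesian product of $d$ copies of $A_0$ and $e$ copies of $S$. Then $F(A)=S^n$ and
\[|G(A)|\le(|S|^{n_0}-1)^d\,|S|^e.\]
This is at most $|S|^{(1-c)n}$ for a suitable $c>0$ and all large $n$.
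\end{proof}

\section{Schemes for Any Number of Players}

We prove Theorem~\ref{guess} by induction on $m$, for all alphabets simultaneously. A single player succeeds by announcing the empty word. From now on, fix $m\ge2$ and $X$, and assume that schemes for $m-1$ players exist over every alphabet.

In the first lemma, each player holds an extra piece of data from a set $L$. The players try to put player $i$ first, and if they fail then he learns something. It is essential that $M$ does not depend on $L$.

\begin{lemma}[Short lists]\label{short}
There is $M=M(m,X)$ such that, for every non-empty finite set $L$ and every $i\in[m]$, we can find a finite set $H$, maps $\chi_1,\dots,\chi_m\colon L\times X^H\to(X^*)^H$, and sets $\Lambda(z)\subset L$ of size at most $M$ for $z\in X^H$, with the following property. For all $\ell_1,\dots,\ell_m\in L$ and all inputs $z_1,\dots,z_m\in X^H$, either the announcements $\chi_v(\ell_v,z_v)$ succeed at some coordinate, or
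\[\ell_v\in\Lambda(z_i)\quad\text{for some }v\ne i.\]
\end{lemma}

\begin{proof}
Fix a scheme for $m-1$ players over $X$, with coordinate set $J_0$. Put $Z=X^{J_0}$ and $M=m|Z|$. Given $L$ and $i$, label the maps of this scheme as $\psi_v$ for $v\in[m]\setminus\{i\}$, and let $H=Z^L\times J_0$. For $z\in X^H$ and $g\in Z^L$, write $z^g=z(g,\cdot)\in Z$.

Player $i$ announces the empty word everywhere. Each other player $v$ guesses that $z_i^g=g(\ell_v)$. More precisely, at the coordinate $(g,j)$ he announces the letter $g(\ell_v)(j)$ followed by the word $\psi_v(z_v^g)(j)$. Suppose that some $g$ satisfies
\begin{equation}\label{unison}
g(\ell_v)=z_i^g\quad\text{for all }v\ne i.
\end{equation}
The smaller scheme succeeds at some $j\in J_0$ on the inputs $z_v^g$. Placing player $i$ in front of the others, we see that all $m$ players succeed at $(g,j)$.

It remains to define the lists. Fix $z\in X^H$. Call a set $D\subset L$ with $1\le|D|\le m-1$ \emph{bad} if there is no $g\in Z^L$ such that $g(\ell)=z^g$ for all $\ell\in D$. We claim that there cannot be $|Z|$ pairwise disjoint bad sets. If there were, we could label them $D_\zeta$ for $\zeta\in Z$ and choose $g$ to take the value $\zeta$ throughout $D_\zeta$, for every $\zeta$. This $g$ would show that $D_{z^g}$ is not bad.

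Let $\Lambda(z)$ be the union of a maximal family of pairwise disjoint bad sets. Then $|\Lambda(z)|\le M$, and $\Lambda(z)$ meets every bad set. If $\{\ell_v\colon v\ne i\}$ is disjoint from $\Lambda(z_i)$, then it is not bad for $z_i$, and \eqref{unison} holds for some $g$.
\end{proof}

We now apply this lemma repeatedly, each time taking as the extra data the input on all earlier coordinates. A player who has a list for someone's earlier input can also work out that person's earlier lists, so information accumulates.

\begin{lemma}[Mutual lists]\label{mutual}
There is $N=N(m,X)$ such that, for every finite set $H_0$, we can find a finite set $J\supset H_0$, rules for announcing words on $J\setminus H_0$ in which each player uses only his own input in $X^J$, and non-empty sets $\mathcal L(x)\subset X^{H_0}$ of size at most $N$ for $x\in X^J$, with the following property. For all inputs $x_1,\dots,x_m\in X^J$, either the players succeed at some coordinate of $J\setminus H_0$, or there are distinct $u,v\in[m]$ such that
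\begin{equation}\label{both}
x_v|_{H_0}\in\mathcal L(x_u)\quad\text{and}\quad x_u|_{H_0}\in\mathcal L(x_v).
\end{equation}
\end{lemma}

\begin{proof}
Put $T=m^2$ and $N=(1+mM)^T$, where $M$ is given by Lemma~\ref{short}. We define sets $I_0\subset I_1\subset\dots\subset I_T=J$, starting from $I_0=H_0$. Given $I_{t-1}$, apply Lemma~\ref{short} with $L=X^{I_{t-1}}$ and each $i\in[m]$, obtaining a set $H_{t,i}$ and lists $\Lambda_{t,i}$. Put
\[I_t=I_{t-1}\sqcup H_{t,1}\sqcup\dots\sqcup H_{t,m}.\]
On $H_{t,i}$ the players follow the rules of Lemma~\ref{short}, with $\ell_v=x_v|_{I_{t-1}}$ and $z_v=x_v|_{H_{t,i}}$.

For $x\in X^{I_t}$, define $\mathcal L_t(x)\subset X^{H_0}$ by $\mathcal L_0(x)=\{x\}$ and
\[\mathcal L_t(x)=\mathcal L_{t-1}(x|_{I_{t-1}})\ \cup\ \bigcup_{i=1}^m\ \bigcup_{\ell\in\Lambda_{t,i}(x|_{H_{t,i}})}\mathcal L_{t-1}(\ell).\]
By induction, $1\le|\mathcal L_t(x)|\le(1+mM)^t$. Set $\mathcal L=\mathcal L_T$.

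Fix inputs on which the players succeed nowhere in $J\setminus H_0$. For all $t\in[T]$ and $i\in[m]$, Lemma~\ref{short} gives a player $f_t(i)\ne i$ such that $x_{f_t(i)}|_{I_{t-1}}\in\Lambda_{t,i}(x_i|_{H_{t,i}})$. Define
\[K_t(i)=\big\{v\in[m]\colon x_v|_{H_0}\in\mathcal L_t(x_i|_{I_t})\big\}.\]
Then $i\in K_0(i)$, and the definition of $\mathcal L_t$ gives
\begin{equation}\label{grow}
K_t(i)\supset K_{t-1}(i)\cup K_{t-1}(f_t(i)).
\end{equation}
The sum $\sum_i|K_t(i)|$ is non-decreasing in $t$ and lies between $m$ and $m^2$. So there is $t\in[T]$ such that $K_t(i)=K_{t-1}(i)$ for every $i$. For this $t$, \eqref{grow} gives $K_t(i)\supset K_t(f_t(i))$ for every $i$, and hence $K_t$ is constant on each cycle of $f_t$.

The map $f_t\colon[m]\to[m]$ has no fixed point, so it has a cycle containing two distinct players $u$ and $v$. Then $v\in K_t(v)=K_t(u)\subset K_T(u)$, and similarly $u\in K_T(v)$. This is \eqref{both}.
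\end{proof}

Since $N$ does not depend on $H_0$, we can make $H_0$ large enough to try every pair of list entries.

\begin{proof}[Proof of Theorem~\ref{guess}]
Let $X'$ be the alphabet whose letters are the words of length one or two over $X$. Concatenating the letters of a word over $X'$ gives a word over $X$, which we call its \emph{expansion}. Fix a scheme for $m-1$ players over $X'$, with coordinate set $J_1$. Let
\[\mathcal B=\{(u,v,\alpha,\beta)\colon u,v\in[m],\ u\ne v,\ \alpha,\beta\in[N]\},\qquad H_0=\mathcal B\times J_1.\]
Apply Lemma~\ref{mutual} to $H_0$, and enumerate each list $\mathcal L(x)$ as a sequence of $N$ terms, allowing repetition. We still have to specify the announcements on $H_0$.

Fix $b=(u,v,\alpha,\beta)\in\mathcal B$, and label the maps of the smaller scheme as $\psi'_i$ for $i\in[m]\setminus\{v\}$. Consider the inputs $x'_i\in(X')^{J_1}$ given by
\[x'_u(j)=x_u(b,j)\,x_v(b,j),\qquad x'_i(j)=x_i(b,j)\quad\text{for }i\notin\{u,v\}.\]
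At the coordinate $(b,j)$, the players act as follows.
\begin{itemize}
\item Each player $i\notin\{u,v\}$ announces the expansion of $\psi'_i(x'_i)(j)$.
\item Player $u$ assumes that $x_v|_{H_0}$ is term number $\alpha$ of $\mathcal L(x_u)$. On this assumption he computes $x'_u$ and announces the expansion of $\psi'_u(x'_u)(j)$.
\item Player $v$ assumes that $x_u|_{H_0}$ is term number $\beta$ of $\mathcal L(x_v)$. On this assumption he computes $x'_u$ and announces the expansion of $\psi'_u(x'_u)(j)$ followed by the letter $x_u(b,j)$.
\end{itemize}
Each of these announcements depends only on the input of the player making it.

Suppose that the players succeed nowhere outside $H_0$. Then \eqref{both} holds for some $u\ne v$, so there is $b=(u,v,\alpha,\beta)$ for which both assumptions are correct. The smaller scheme succeeds on the inputs $x'_i$ at some $j\in J_1$, with the players of $[m]\setminus\{v\}$ in some order. Insert $v$ immediately after $u$. In the resulting order, every player has announced at $(b,j)$ exactly the letters of his predecessors. This completes the induction.
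\end{proof}

\section{Sets $A$ with Full Difference Set and Small $G(A)$}

We now look for winning strategies for Builder. His aim will be to keep a leading coefficient non-zero in every round. We state the argument for general $F$, as it is needed again in the next section.

\begin{lemma}[Leading coefficient strategy]\label{lead}
Let $F$ and $G\ne0$ be polynomials over $\F_p$ in $r$ and $s$ variables respectively, and let $\theta\in\F_p^r$. Suppose that the following hold.
\begin{enumerate}
\item[(1)] No non-empty sum of terms of $G$ of equal degree vanishes at a point of $\{\theta_1,\dots,\theta_r\}^s$.
\item[(2)] Let $0\le e\le\deg G$, and let $Q\in\F_p[t_1,\dots,t_r]$ have degree at most $e$, with its homogeneous part of degree $e$ non-zero at $\theta$. Then for every $x\in\F_p$ there is $a\in\F_p^r$ with $F(a)=x$ and $Q(a)\ne0$.
\end{enumerate}
Then $(F,G)$ is a Haight pair over $\F_p$.
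\end{lemma}

\begin{proof}
Taking $Q=1$ in (2) shows that $F$ is surjective. Fix a pattern $\pi$. Under the substitution defining $G_\pi$, each term $U$ of $G$ becomes a term $U_\pi$ in the variables $a^1,\dots,a^s$. Let $\mathcal U_s$ be the set of all terms of $G$. For $i=s,s-1,\dots,1$, let $e_i$ be the largest total degree of $U_\pi$ in the variables $a^i$ among $U\in\mathcal U_i$, and let $\mathcal U_{i-1}\subset\mathcal U_i$ consist of the terms attaining it. For $0\le i\le s$, define
\[Q_i(a^1,\dots,a^i)=\sum_{U\in\mathcal U_i}U_\pi(a^1,\dots,a^i,\theta,\dots,\theta).\]
Then $Q_s=G_\pi$. The set $\mathcal U_0$ is non-empty and all its terms have degree $e_1+\dots+e_s$, so the constant $Q_0$ is non-zero by (1).

Builder names $y=0$. Suppose that before round $i$ we have $Q_{i-1}(a^1,\dots,a^{i-1})\ne0$. As a polynomial in $a^i$, the expression $Q_i(a^1,\dots,a^i)$ has degree at most $e_i$, and its homogeneous part of degree $e_i$ takes the value $Q_{i-1}(a^1,\dots,a^{i-1})$ at $\theta$. By (2), Builder can answer any $x_i$ so that $Q_i(a^1,\dots,a^i)\ne0$. After $s$ rounds we have $G_\pi(a^1,\dots,a^s)\ne0$. Hence $\pi$ is not forcing, and Theorem~\ref{main} applies.
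\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Apply Lemma~\ref{lead} with $F=t_1-t_2$ and $\theta=(1,1)$. Condition (1) is our hypothesis. For $Q$ as in (2), the polynomial $Q(z+x,z)$ has degree exactly $e<p$ in $z$. So it is non-zero at some $z\in\F_p$, and we take $a=(z+x,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $k,l<p$, then Theorem~\ref{positive} applies to the polynomial defining $lA^2+kA$. For the converse, let $W=\F_p^n$ and $A-A=W$. The identity $a-b=a+(p-1)b$ shows that $pA=W$. Next, write $-1=a'-b'$ with $a',b'\in A$. The identity
\[a-b=a+a'b+(p-1)b'b\]
shows that $pA^2+A=W$. If $k\ge p$ or $l\ge p$, then $lA^2+kA$ contains a translate of one of these two sets.
\end{proof}

By passing to an infinite product, we can deal with all positive polynomials at once.

\begin{corollary}
The compact ring $\mathcal K=\prod_p\F_p^{\mathbb N}$ has a closed subset $A$ such that $A-A=\mathcal K$, while the set generated from $A$ by addition and multiplication has Haar measure zero.
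\end{corollary}

\begin{proof}
Enumerate the polynomials with positive integer coefficients as $G_1,G_2,\dots$. By Theorem~\ref{positive}, there are distinct primes $p_i$ and sets $A_i\subset\F_{p_i}^{n_i}$ with full difference set such that $G_i(A_i)\ne\F_{p_i}^{n_i}$. Split $\F_{p_i}^{\mathbb N}$ into blocks of length $n_i$. Let $A$ consist of the points of $\mathcal K$ for which, for every $i$, all these blocks lie in $A_i$. Then $A$ is closed and $A-A=\mathcal K$. Each $G_i(A)$ has measure zero, and the generated set is contained in $\bigcup_iG_i(A)$.
\end{proof}

\section{Sets $A$ with Full $F(A)$ and Small $G(A)$}

We first derive the general answer to Nathanson's question.

\begin{proof}[Proof of Corollary~\ref{nathanson}]
Suppose that $F$ is surjective on each of the finite algebras $W_1,\dots,W_t$. A pattern is forcing in $W_1\times\dots\times W_t$ if and only if it is forcing in every factor. Indeed, Challenger can combine winning strategies from all the factors. Builder, on the other hand, can follow a winning strategy in one factor and make arbitrary legal moves in the rest.

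If (a) holds, take $W$ and $A$ with $F(A)=W$ and $G(A)\ne W$. By Theorem~\ref{main}(i), no pattern is forcing in $W$. Now $W$ is a product of finite local $R$-algebras, and $F$ is surjective on each of them. Every pattern fails to be forcing in one of these factors, which gives (c).

If (c) holds, choose such an algebra for each pattern and let $S$ be their product. No pattern is forcing in $S$, so Theorem~\ref{main}(ii) gives (b). Clearly (b) implies (a). The same arguments apply to products of fields.

Finally, let $R=\Z$. For each of the $(rs)^s$ patterns $\pi$, the assertion ``if $F$ is surjective, then $\pi$ is forcing'' is a first-order sentence in the language of rings. Ax \cite{Ax} proved that there is an algorithm deciding whether such a sentence holds in all finite fields. Condition (c) for fields says precisely that none of these sentences does.
\end{proof}

For Theorem~\ref{generic} we need the Weil bound in the following form.

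\begin{theorem}[Weil; Aubry and Perret \cite{AP}]\label{weil}
An absolutely irreducible projective plane curve over $\F_p$ of degree at most $d$, possibly singular, has at least $p+1-(d-1)(d-2)\sqrt p$ points over $\F_p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $d=\deg F$, and let $F^*$ be the leading form of $F$. Relabelling the variables, we may assume that $\partial_1F^*(\theta)\ne0$. Infinitely many primes split completely in the number field $\mathbb Q(\theta_1,\dots,\theta_r)$. For all but finitely many of them there is a homomorphism $\Z[\theta_1,\dots,\theta_r]\to\F_p$ under which $\partial_1F^*(\theta)$ and the finitely many sums in the hypothesis on $G$ remain non-zero. Take such a prime, large in terms of $d$ and $\deg G$, and keep the name $\theta$ for the image of $\theta$. Condition (1) of Lemma~\ref{lead} holds, so it remains to check condition (2).

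Let $x$, $e$ and $Q$ be as in (2), and put $\eta=(1,0,\dots,0)\in\F_p^r$. Consider the homogeneous polynomials
\[\Phi(\alpha,\beta,\gamma)=\gamma^d\left(F\Big(\frac{\alpha\theta+\beta\eta}{\gamma}\Big)-x\right),\qquad
\Psi(\alpha,\beta,\gamma)=\gamma^e\,Q\Big(\frac{\alpha\theta+\beta\eta}{\gamma}\Big).\]
At $P=(1,0,0)$ we have $\Phi=F^*(\theta)=0$, $\partial_\beta\Phi=\partial_1F^*(\theta)\ne0$ and $\Psi\ne0$. In particular, exactly one absolutely irreducible component $C$ of the projective curve $\Phi=0$ passes through $P$. The Frobenius map fixes $P$, so it preserves $C$, and therefore $C$ is defined over $\F_p$.

Since $\partial_\beta\Phi(P)\ne0$, the curve $C$ is not the line $\gamma=0$. Since $\Psi(P)\ne0$, it is not contained in $\Psi=0$. By B\'ezout's theorem, $\gamma\Psi$ vanishes at no more than $d(e+1)$ points of $C$. As $p$ is large, Theorem~\ref{weil} gives a point $(\alpha,\beta,1)$ of $C$ over $\F_p$ at which $\Psi\ne0$. Then $a=\alpha\theta+\beta\eta$ satisfies $F(a)=x$ and $Q(a)\ne0$.
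\end{proof}

\subsection{Beyond rings}

Theorem~\ref{main} assumes no algebraic structure. As an illustration, we give a non-abelian version of Haight's theorem.

\begin{corollary}
Let $k\ge1$, let $p>k$ be a prime and let $\Gamma=\mathrm{SL}_2(\F_p)$. There is $c>0$ such that for all large $n$ some $A\subset\Gamma^n$ satisfies $AA^{-1}=\Gamma^n$, while the set of products of $k$ elements of $A$ has size at most $|\Gamma|^{(1-c)n}$.
\end{corollary}

\begin{proof}
Take $F(a,b)=ab^{-1}$ and $G=u_1\cdots u_k$. Fix a pattern $\pi$, and let $i$ be the last round that occurs in it. Builder names the identity matrix $I$ and plays arbitrarily in the other rounds. If he answers $x_i$ with $(x_it,t)$, then $G_\pi=c_0tc_1t\cdots tc_e$, where $1\le e\le k$ and the $c_h\in\Gamma$ do not depend on $t$. It suffices to show that this is a non-constant function of $t\in\Gamma$.

Put $t=(I+zE)g$, where $z\in\F_p$, $g\in\Gamma$ and $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The product is a polynomial in $z$ of degree at most $e$, and the coefficient of $z^e$ is
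\[c_0\,Egc_1\,Egc_2\cdots Egc_e=\Big(\prod_{h=1}^{e-1}(gc_h)_{21}\Big)\,c_0Egc_e.\]
Each condition $(gc_h)_{21}\ne0$ excludes one of the $p+1$ possible directions for the second row of $g$. So we can choose $g$ to make this coefficient non-zero. A polynomial of degree $e$ with $1\le e<p$ is not constant on $\F_p$, as required.
\end{proof}

\section{Concluding Remarks}

The dimension needed by our construction is of tower type, because each application of Lemma~\ref{short} uses a coordinate for every function on the set of earlier inputs. The constant $c$ is correspondingly small. We do not know whether this is necessary.

\begin{question}
Let $p$ be a large prime and let $10\le l<p$. What is the least $n$ for which some $A\subset\F_p^n$ has $A-A=\F_p^n$ and $lA^2\ne\F_p^n$? Is it bounded by a tower of fixed height in $p$?
\end{question}

Theorem~\ref{positive} shows that this $n$ exists, and the theorem of Glibichuk and Rudnev shows that it exceeds $1$. The same issue arises for the guessing theorem itself.

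\begin{question}
How few coordinates can a scheme for $m$ players over an alphabet of size $q$ have?
\end{question}

Finally, Corollary~\ref{nathanson} gives a criterion for all finite commutative rings, but an algorithm only for products of fields. To remove this restriction, one would need to decide whether a given pattern is forcing in every finite local ring on which $F$ is surjective.

\begin{question}
Is condition (c) of Corollary~\ref{nathanson} decidable for $R=\Z$ when nilpotent elements are allowed?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABST} N. Alon, O. Ben-Eliezer, C. Shangguan and I. Tamo, \emph{The hat guessing number of graphs}, J. Combin. Theory Ser. B \textbf{144} (2020), 119--149.

\bibitem{AP} Y. Aubry and M. Perret, \emph{A Weil theorem for singular curves}, in Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, Berlin, 1996, 1--7.

\bibitem{Ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. (2) \textbf{88} (1968), 239--271.

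\bibitem{BHKL} S. Butler, M. T. Hajiaghayi, R. D. Kleinberg and T. Leighton, \emph{Hat guessing games}, SIAM J. Discrete Math. \textbf{22} (2008), 592--605.

\bibitem{GR} A. Glibichuk and M. Rudnev, \emph{On additive properties of product sets in an arbitrary finite field}, J. Anal. Math. \textbf{108} (2009), 159--170.

\bibitem{Haight} J. A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika \textbf{20} (1973), 109--118.

\bibitem{Kravitz} N. Kravitz, \emph{Inequalities among higher-order difference sets, or, remarks on a construction of Ruzsa}, arXiv:2606.27087.

\bibitem{Mil} L. Mili\'cevi\'c, \emph{Small sets with large difference sets}, arXiv:1705.08760.

\bibitem{Nat1} M. B. Nathanson, \emph{The Haight--Ruzsa method for sets with more differences than multiple sums}, arXiv:1604.03015.

\bibitem{Nat2} M. B. Nathanson, \emph{Comparison estimates for linear forms in additive number theory}, J. Number Theory \textbf{184} (2018), 1--26.

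\bibitem{Ruzsa} I. Z. Ruzsa, \emph{More differences than multiple sums}, preprint, 2016.

\end{thebibliography}

\end{document}
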